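\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in,a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\const}{\mathrm{const}\times}

\begin{document}

\begin{center}
\Large\textbf{Square ice, alternating sign matrices, and roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\textbf{Abstract}}
\smallskip

The six-vertex model with domain wall boundary conditions is studied on all the lines $\Delta=\cos(\pi j/m)$. These contain the $x$-enumerations of alternating sign matrices (ASMs) for a dense set of $x$ in $(0,4)$. On each line the partition function is obtained from an explicit recursion of fixed dimension, and the generating function of the boundary correlator is characterized by an explicit differential equation of order at most $2m-3$, whatever the size of the lattice. The ordinary and refined $1$-, $2$- and $3$-enumerations treated by Colomo and Pronko are three points on the lines with $m\le3$. The range is shown to be optimal: for no other $\Delta$ does the correlator obey recurrence relations of bounded order and degree. We also prove, for all complex $x$, that the $x$-enumeration has a product formula, even with $q$-numbers allowed, only for $x=0,1,2,3$, and that only for these values can the normalized refined enumeration be written as a hypergeometric multiple sum.

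\section{Introduction}

The six-vertex model with domain wall boundary conditions (DWBC) goes back to Korepin \cite{K-82}. Its partition function \cite{I-87,ICK-92} and its boundary one point correlator \cite{BPZ-02} are given by determinants of the same size as the lattice. For suitable weights these quantities count alternating sign matrices (ASMs) with a weight $x$ for each entry $-1$. Product formulae for this $x$-enumeration are known for $x=1$ \cite{Z-96a,Ku-96}, $x=2$ \cite{MRR-83} and $x=3$ \cite{Ku-96}, and for its refined version for $x=1$ \cite{Z-96b} and $x=2$ \cite{MRR-83}.

Colomo and Pronko \cite{CP} derived all these results from classical orthogonal polynomials. On the free fermion line, and at the points $x=1$ and $x=3$, they replaced the determinant for the correlator by a recurrence relation of fixed length. For $x=3$ the solution is a hypergeometric sum, which gives the refined $3$-enumeration (see also \cite{CP-3}). Finding no further case in the Askey scheme, they suggested that no other $x$-enumeration factorizes, and asked whether some might still do so in terms of $q$-numbers.

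Later work has mostly added statistics or passed to large lattices. Enumerations refined on several boundaries were expressed through the singly refined one \cite{CP-06,Be-13}, and the asymptotics of the partition function was established in \cite{BF-06}. Recently frozen corners were enumerated at $x=1$ \cite{Li-26,Liao-26}, and limit shapes were studied in \cite{Bu-26}. At a general root of unity the closest result is Stroganov's linear functional equation for the inhomogeneous partition function \cite{S-02}, which he applied to the case $x=1$. To our knowledge, the list of weights solved in \cite{CP} has not been enlarged, and the two questions on factorization have remained open.

In this paper we prove three statements. The terms in them are defined in Section~3.
\begin{itemize}
\item[(I)] On every line $\Delta=\cos(\pi j/m)$, $0<j<m$, the partition function follows from an explicit recursion whose dimension depends only on $m$. The generating function of the boundary correlator is determined by an explicit differential equation of order at most $2m-3$.
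\item[(II)] The boundary correlator obeys bounded recurrence relations on these lines, and nowhere else in the phase diagram.
\item[(III)] For complex $x$, the $x$-enumeration is factorized, with or without $q$-numbers, if and only if $x\in\{0,1,2,3\}$. The same four values are the only ones for which the normalized refined enumeration is holonomic.
\end{itemize}
Thus (I) extends the solution of \cite{CP} from one line and two points to a dense family of lines, and (II) shows that this family cannot be enlarged. For the new values of $x$ the answer is a recursion rather than a closed formula, and by (III) this is unavoidable.

The proof of (I) applies the standard technique of semiclassical orthogonal polynomials, see e.g.\ \cite{M-95,INS-04}, to the periodicity which also underlies Stroganov's equation. The main tool for (II) and (III) is different. Modulo a prime, the Hankel determinant becomes that of an explicit measure on a finite field, and the zeros of this measure obstruct both product formulae and short recurrences.

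Sections 2 and 3 collect what is needed on square ice and on ASMs. Section 4 treats the partition function and Section 5 the boundary correlator; in each, the solution on the special lines comes first and the obstructions follow. Section 6 contains final remarks. Two technical points are left to the Appendices.

\section{Square ice with DWBC}

A configuration is an orientation of the edges of the $N\times N$ lattice in which two arrows enter each vertex, the external vertical arrows point inward, and the external horizontal ones outward. The vertices carry weights $a,b,c$ as in \cite{CP}, here allowed to be any nonzero complex numbers, and $\Delta=(a^2+b^2-c^2)/2ab$. The partition function $Z_N$ is the total weight of the configurations. Except in Sections 4.3 and 4.4 we assume that $Z_N\ne0$ for all $N$, as is the case for positive weights.

The last column contains a single vertex of weight $c$. If it lies in the $r$-th row from the bottom, the column has $r-1$ vertices of weight $a$ and $N-r$ of weight $b$. The boundary correlator $H_N^{(r)}$ is the total weight of such configurations divided by $Z_N$. We set it equal to zero unless $1\le r\le N$, and write
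\begin{equation}
H_N(z)=\sum_{r=1}^N H_N^{(r)}z^{r-1},\qquad H_N(1)=1.
\end{equation}

For $\Delta\ne\pm1$ we may take, up to a common factor and the sign of $c$,
\begin{equation}
a=\sin(\lambda+\eta),\qquad b=\sin(\lambda-\eta),\qquad c=\sin2\eta,
\end{equation}
with complex $\lambda$ and $\eta$, so that $\Delta=\cos2\eta$. The case $\Delta=\pm1$ is treated in Appendix~B. Put
\begin{equation}
q=\rme^{2\rmi\eta},\qquad u=\rme^{2\rmi(\lambda+\eta)},\qquad v=\rme^{2\rmi(\lambda-\eta)} .
\end{equation}
The numbers $0,1,u,v$ are distinct. Under the shift $\lambda\to\lambda+\eps$ the ratio $c/ab$ becomes a constant multiple of
\begin{equation}
\varphi(\xi)=\frac{\xi}{(1-u\xi)(1-v\xi)}=\sum_{k\ge0}w_k\xi^k,
\qquad w_k=\frac{u^k-v^k}{u-v},\qquad \xi=\rme^{2\rmi\eps}.
\end{equation}
With $\theta=\xi\partial_\xi$, define a linear functional on polynomials $f(y)$ and its Hankel determinants by
\begin{equation}
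\cL(f)=f(\theta)\varphi(\xi)\big|_{\xi=1},\qquad
D_N=\det\big[\cL(y^{i+k})\big]_{i,k=0}^{N-1}.
\end{equation}
In this notation the formula of \cite{ICK-92} is
\begin{equation}\label{ZD}
Z_N=\frac{c^N(2\rmi ab)^{N(N-1)}}{\varphi(1)^N\prod_{n=0}^{N-1}(n!)^2}\,D_N .
\end{equation}
Since no $D_N$ vanishes, there are monic polynomials $P_n$ with $\cL(P_nP_l)=h_n\delta_{nl}$ and $h_n\ne0$. They satisfy
\begin{equation}\label{three}
P_{n+1}(y)=(y-\beta_n)P_n(y)-\frac{h_n}{h_{n-1}}P_{n-1}(y),\qquad D_N=h_0h_1\cdots h_{N-1},
\end{equation}
where $P_0=1$ and the term with $P_{n-1}$ is absent for $n=0$.

The correlator is encoded in the rational function
\begin{equation}\label{Fn}
F_n(\xi)=P_n(\theta)\varphi(\xi)=\sum_{k\ge0}w_kP_n(k)\,\xi^k,\qquad n=N-1.
\end{equation}
To recall how, shift $\lambda$ to $\lambda+\eps$ in the last column only, and call the new weights $a'$ and $b'$. Izergin's determinant then reduces to $D_N$ with its last row replaced by $\theta^k\varphi(\xi)$, $k=0,\dots,n$, which equals $D_nF_n(\xi)$. Its prefactor depends on $\eps$ through $(a'b')^N/\sin^n\eps$. Since $F_n=h_n(2\rmi\eps)^n/n!+\dots$, normalization at $\eps=0$ gives the known relation
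\begin{equation}\label{partial}
\sum_{r=1}^NH_N^{(r)}\Big(\frac{a'}{a}\Big)^{r-1}\Big(\frac{b'}{b}\Big)^{N-r}
=\Big(\frac{a'b'}{ab}\Big)^N\frac{n!\,F_n(\xi)}{(2\rmi\sin\eps)^n\,h_n}.
\end{equation}
Here $a'/a=\xi^{-1/2}(1-u\xi)/(1-u)$, and $b'/b$ is the same with $v$ in place of $u$. The variable $z=a'b/ab'$ is therefore related to $\xi$ by
\begin{equation}\label{moebius}
\xi=\frac{z-z_0}{v(z-z_\infty)},\qquad
\theta=\frac{(z-z_0)(z-z_\infty)}{z_0-z_\infty}\,\partial_z,\qquad
z_0=\frac{b}{aq},\quad z_\infty=\frac{bq}{a},
\end{equation}
and \eqref{partial} becomes, with a nonzero constant,
\begin{equation}\label{FH}
F_n(\xi)=\const G_N(z)H_N(z),\qquad
G_N(z)=\frac{(z-z_0)(z-z_\infty)(z-1)^{N-1}}{z^N}.
\end{equation}

\section{Alternating sign matrices}

An ASM is a square matrix with entries $0,\pm1$ whose nonzero entries, in every row and column, alternate in sign and add up to $1$. Give it the weight $x$ for each entry $-1$. Let $A(N;x)\in\mathbb Z[x]$ be the total weight of the $N\times N$ ASMs, with $A(0;x)=1$, and $A(N,r;x)$ that of the ASMs whose last column has its $1$ in position $r$. The bijection with square ice, see \cite{Ku-96}, corresponds to $a=b$, that is
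\begin{equation}
\lambda=\pi/2,\qquad u=v^{-1}=-q,\qquad x=4\sin^2\eta=2-q-q^{-1}.
\end{equation}
It gives $Z_N=a^{N^2-N}c^NA(N;x)$. Hence, for $x\ne4$,
\begin{equation}\label{AD}
A(N;x)=\frac{(-1)^{N(N-1)/2}(4-x)^{N(N+1)/2}}{\prod_{n=0}^{N-1}(n!)^2}\,D_N ,
\end{equation}
while $H_N^{(r)}=A(N,r;x)/A(N;x)$ for every $x$ for which it is defined.

The known closed results are $A(N;0)=N!$, $A(N;2)=2^{N(N-1)/2}$, and
\begin{equation}\label{known}
A(N;1)=\prod_{n=0}^{N-1}\frac{(3n+1)!}{(N+n)!},\qquad
A(N;3)=\prod_{n=1}^{N-1}\bigg(\frac{\lfloor 3n/2\rfloor\lceil 3n/2\rceil}{n^2}\bigg)^{N-n}.
\end{equation}
For $x=0,1,2$ the correlator is a single hypergeometric term. For $x=3$ it is, for each parity of $N$, a finite sum of such terms over one index \cite{CP-3,CP}. Three features of these answers will be considered.

We call the $x$-enumeration \emph{factorized} if there is an integer $M\ge1$ with the following property. For each residue $i$, the numbers $A_k=A(Mk+i;x)$ are nonzero for large $k$ and satisfy
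\begin{equation}\label{fact}
U(k,q^k)\,A_{k+1}A_{k-1}=V(k,q^k)\,A_k^2\qquad\text{for large }k,
\end{equation}
where $U,V$ are complex polynomials in two variables, depending on $i$, and $U(k,q^k)\ne0$. This covers products and quotients of exponentials of quadratic polynomials in $N$, of factorials $(\beta N+\gamma)!$, and of products $\prod_{n\le N}(\alpha n+\beta N+\gamma)!$, with rational $\alpha\ne0$ and $\beta$. The formula may differ from one residue class to another, and factorials may be replaced by $q$-factorials.

We call the normalized refined enumeration \emph{holonomic} if all $A(N;x)$ are nonzero and the series $\sum_NH_N(z)t^N$ is D-finite, that is, its partial derivatives span a finite-dimensional space over $\mathbb C(z,t)$. This holds whenever $H_N^{(r)}$ is given, on residue classes, by finite sums of proper hypergeometric terms over a fixed number of indices \cite{L-89,WZ-92}. The values $x=0,1,2,3$ thus have both properties.

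Finally, for arbitrary weights, we say that the correlator obeys \emph{bounded recurrence relations} if there is a $K$ such that, for every $N$,
\begin{equation}\label{bounded}
\sum_{i=0}^Kc_i(r)\,H_N^{(r+i)}=0,\qquad r\in\mathbb Z,
\end{equation}
for some polynomials $c_i$ of degree at most $K$, not all zero. They may depend on $N$ in any way. The two-term and five-term relations of \cite{CP} lead to relations of this kind.

\section{The partition function and enumerations of ASMs}

\subsection{Preliminaries}

There are two situations in which $\cL$ is governed by a finite sum. The first is
\begin{equation}\label{line}
\Delta=\cos\frac{\pi j}{m},\qquad \eta=\frac{\pi j}{2m},\qquad 0<j<m .
\end{equation}
Then $u^m=v^m=:s$, so $w_{k+m}=sw_k$ and $(1-s\xi^m)\varphi(\xi)=\sum_{k=1}^{m-1}w_k\xi^k$. Apply $f(\theta)$ and use $f(\theta)\xi^m=\xi^mf(\theta+m)$. At $\xi=1$ this gives
\begin{equation}\label{pearson}
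\cL\big(f(y)\big)-s\,\cL\big(f(y+m)\big)=\sum_{k=1}^{m-1}w_kf(k).
\end{equation}

The second occurs for all weights, but modulo a prime. A finitely generated ring $\cO\subset\mathbb C$ has a homomorphism onto $\mathbb F_p$ for infinitely many $p$: map it into a number field by the Nullstellensatz, and take a completely split prime. We call such a homomorphism a reduction, and write $\equiv$ for equality of images. By Chevalley's extension theorem a reduction extends to a place of $\mathbb C$. In particular, any nonzero complex polynomial or vector can be rescaled so as to have a finite and nonzero reduction.

Let $u$, $v$, $1-u$, $1-v$ and $u-v$ be units of $\cO$. We have
\[
(u-v)\varphi(\xi)=\sum_{k=0}^{p-1}\bigg(\frac{u^k}{1-u^p\xi^p}-\frac{v^k}{1-v^p\xi^p}\bigg)\xi^k .
\]
In characteristic $p$ the operator $\theta$ commutes with functions of $\xi^p$. Since $u^p\equiv u$ and $v^p\equiv v$, it follows that
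\begin{equation}\label{modp}
\cL(f)\equiv\sum_{k=0}^{p-1}\mu_kf(k),\qquad
\mu_k=\frac{v^k(\rho^k-\tau)}{(u-v)(1-u)},\qquad
\rho=q^2,\quad \tau=\frac{1-u}{1-v}.
\end{equation}
Let $d$ be the multiplicative order of the reduction of $\rho$, and put
\begin{equation}
\nu=(p-1)/d,\qquad \cZ=\{k:\ 0\le k\le p-1,\ \mu_k\equiv0\}.
\end{equation}
Because $\tau\not\equiv1$, the set $\cZ$ is either empty or cut out by a nonzero residue class modulo $d$. In the latter case it has exactly $\nu$ elements, and their mutual distances, measured cyclically modulo $p$, are at least $d$.

\subsection{The lines $\Delta=\cos(\pi j/m)$}

Assume \eqref{line} and set
\begin{equation}
\langle f\rangle_n=\sum_{k=1}^{m-1}w_k\,f(k)\,P_n(k)\,P_n(k-m).
\end{equation}
We apply \eqref{pearson} to $P_n(y)P_n(y-m)$ and to $yP_n(y)P_n(y-m)$. Up to terms of lower degree, $P_n(y\pm m)=P_n(y)\pm nmP_{n-1}(y)$. Also $\cL(yP_n^2)=\beta_nh_n$ and $\cL(yP_nP_{n-1})=h_n$. We obtain
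\begin{align}
\langle1\rangle_n&=(1-s)\,h_n,\label{E0}\\
\langle y\rangle_n&=\big[(1-s)\beta_n-m\big(n+s(n+1)\big)\big]h_n.\label{E1}
\end{align}
For $s\ne1$ these determine $h_n$ and $\beta_n$. For $s=1$ the second one determines $h_n$, and one more relation is needed. Apply \eqref{pearson} to $Y(y)Y(y-m)$, where $Y=yP_n$. The left side is $-\cL\big(Y(y)[Y(y+m)-Y(y-m)]\big)$, and the bracket equals $2m[(n+1)P_n+(\beta_0+\dots+\beta_{n-1})P_{n-1}]$ up to terms of degree at most $n-2$. Hence
\begin{equation}\label{E2}
\langle y(y-m)\rangle_n=-2m\big[(n+1)\beta_n+\beta_0+\dots+\beta_{n-1}\big]h_n\qquad(s=1).
\end{equation}
This proves the first half of (I).

\medskip\noindent
\emph{On the line \eqref{line}, equations \eqref{E0}--\eqref{E2}, together with \eqref{three} at the points $y=\pm1,\dots,\pm(m-1)$, form a closed recursion in $n$. Through \eqref{ZD} it gives $Z_1,\dots,Z_N$ in $O(mN)$ arithmetic operations.}
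\medskip

For ASMs the recursion simplifies. Now $\varphi(1/\xi)=\varphi(\xi)$, so $\beta_n=0$ and $P_n$ has the parity of $n$. Moreover $s=(-1)^{m+j}$ and $w_{m-k}=-sw_k$. Put $g_n=(-1)^nh_n$ and change $k$ to $m-k$ in \eqref{E1}. For every $x=4\sin^2(\pi j/2m)$ we find
\begin{equation}\label{Arec}
A(N;x)=\prod_{n=0}^{N-1}\frac{(4-x)^{n+1}g_n}{(n!)^2},
\end{equation}
where, with $w_k=(-1)^{k-1}\sin(\pi jk/m)/\sin(\pi j/m)$,
\begin{equation}\label{grec}
\begin{aligned}
g_n&=\frac1{m(n+1+sn)}\sum_{k=1}^{m-1}(m-k)\,w_k\,P_n(k)\,P_n(m-k),\\
P_{n+1}(k)&=kP_n(k)+\frac{g_n}{g_{n-1}}P_{n-1}(k),\qquad P_0(k)=1,\quad P_1(k)=k.
\end{aligned}
\end{equation}

For $x=3$ we have $m=3$, $s=-1$ and $g_n=P_n(1)P_n(2)$. The ratios $X_n=P_n(1)/P_{n-1}(1)$ and $Y_n=P_n(2)/P_{n-1}(2)$ then obey $X_{n+1}=Y_n+1$ and $Y_{n+1}=X_n+2$. So $X_n=\lfloor3n/2\rfloor$ and $Y_n=\lceil3n/2\rceil$, which gives the second formula in \eqref{known}.

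The first new values are $x=2\pm\sqrt2$, for which
\begin{equation}
g_n=P_n(1)P_n(3)\pm\frac{1}{\sqrt2}\,P_n(2)^2 .
\end{equation}
With the upper sign, $g_2=47+33\sqrt2$ and $g_3=1656+1170\sqrt2$. These values agree with $A(3;x)=x+6$ and $A(4;x)=2(x+2)(x+6)$.

\subsection{Factorization when $q$ is not a root of unity}

Suppose that $q$ is not a root of unity and that the $x$-enumeration is factorized. We shall use \eqref{fact} only for $A_k=A(Mk+1;x)$.

Equations \eqref{fact} are linear in the coefficients of $U$ and $V$, so they have a nonzero solution over $\mathbb Q(q)$. In it $V\ne0$, since a nonzero polynomial in $k$ and $q^k$ cannot vanish for all large $k$. If $q$ is transcendental, we clear denominators and replace $q$ by an integer greater than $1$ at which $V$ remains nonzero. It is therefore enough to exclude the relation \eqref{fact} for algebraic $q$, with $U,V$ defined over $\mathbb Q(q)$ and $V\neq0$. No other nonvanishing assumption will be used.

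The numbers
\begin{equation}
W_l=V\big(-l-1/M,\;q^{-l}\big)
\end{equation}
form a nonzero, nondegenerate linear recurrence sequence. By the Skolem--Mahler--Lech theorem there is an $l_0\ge1$ such that $W_l\ne0$ for $l\ge l_0$. In Appendix~A we construct a set $\mathcal P$ of primes, of positive lower density, each with a reduction in which $q$ has odd order $d$ and $Ml_0$ divides $\nu=(p-1)/d$. We discard finitely many of them, so that \eqref{modp} applies and the coefficients of $U$ and $V$ can be reduced.

Let $p\in\mathcal P$. As $d$ is odd, it is also the order of $\rho$. For ASMs $\tau=q$, so $\mu_k\equiv0$ means that $d$ divides $2k-1$. Thus $\cZ$ is not empty, and the measure \eqref{modp} is supported on exactly $n=p-\nu$ points. The reduction of $D_n$ is the product of their masses times a squared Vandermonde determinant, so it is nonzero. All larger Hankel determinants reduce to zero. Since $n+M\le p$ and $4-x=(1-u)(1-v)$, the prefactors in \eqref{AD} are units, and
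\begin{equation}\label{divis}
A(n;x)\not\equiv0,\qquad A(n+M;x)\equiv0 .
\end{equation}
Write $\nu=Ml$, so that $l\ge l_0$. Then $n=Mk+1$ with $k=(p-1)/M-l$, and $k$ is large with $p$ because $d\ge3$. We have $k\equiv-l-1/M$, and $q^k\equiv q^{-l}$ because $d$ divides $(p-1)/M$. Inserting \eqref{divis} in \eqref{fact}, we see that every large $p\in\mathcal P$ satisfies
\begin{equation}\label{both}
q^d-1\equiv0,\qquad W_{\nu/M}\equiv0,\qquad d\nu=p-1 .
\end{equation}

Few primes can do so, as we show by a counting argument of the type used by Erd\H os and Murty \cite{EM-99}. Fix $0<\delta<1$ and consider $p\le X$. The numbers $q^d-1$ and $W_{\nu/M}$ are nonzero elements of $\mathbb Q(q)$, of logarithmic heights $O(d)$ and $O(\nu)$. The sum of $\log p$ over the primes at which one of them has a zero reduction is accordingly $O(d)$ or $O(\nu)$. Summing over $d\le\delta\sqrt X$ and over $\nu\le\delta\sqrt X$, we find that at most
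\[
\sqrt X+C\delta^2X/\log X
\]
primes satisfy \eqref{both} with $\min(d,\nu)\le\delta\sqrt X$, where $C$ does not depend on $\delta$. For each of the remaining primes, $p-1$ has a divisor in $(\delta\sqrt X,\sqrt X]$. For fixed $\delta$, the number of primes $p\le X$ with this property is $o(X/\log X)$, by Theorem~6 and Corollary~2 of Ford \cite{F-08}. Letting $\delta\to0$ shows that $\mathcal P$ has density zero, a contradiction.

\subsection{Factorization when $q$ is a root of unity}

Now $x$ is an algebraic integer in $[0,4]$. Suppose that the $x$-enumeration is factorized. After replacing $M$ by a multiple, the numbers $A_k=A(Mk+1;x)$ satisfy
\begin{equation}\label{Rrat}
A_{k+1}A_{k-1}/A_k^2=R(k)
\end{equation}
for large $k$, with a rational function $R$. Its values at large integers lie in $\mathbb Q(x)$, so $R$ is defined over $\mathbb Q(x)$.

We use the theorem of Bleher and Fokin \cite[Theorem 1.4]{BF-06}. For $x=4\cos^2\gamma$ with $0<\gamma<\pi/2$, it states that
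\begin{equation}\label{BF}
A(N;x)\sim C\,x^{-N/2}\Big(\frac{\pi\sin\gamma}{2\gamma}\Big)^{N^2}N^{\kappa(\gamma)},\qquad
\kappa(\gamma)=\frac1{12}-\frac{2\gamma^2}{3\pi(\pi-2\gamma)},
\end{equation}
with a constant $C>0$.

Let first $0<x<4$. Then $R(\infty)=(\pi\sin\gamma/2\gamma)^{2M^2}$, and we may expand
\[
\log\frac{R(k)}{R(\infty)}=\frac{r_1}{k}+\frac{r_2}{k^2}+O(k^{-3}),\qquad r_1,r_2\in\mathbb Q(x).
\]
Let $e_k$ be the logarithm of the ratio of the two sides of \eqref{BF} at $N=Mk+1$. By \eqref{Rrat},
\[
e_{k+1}-2e_k+e_{k-1}=\frac{r_1}{k}+\frac{r_2+\kappa(\gamma)}{k^2}+O(k^{-3}).
\]
Since $e_k\to0$, one summation gives $r_1=0$ and a second gives $r_2=-\kappa(\gamma)$. In particular $r_2$ is rational, because $\gamma/\pi$ is.

Every Galois conjugate of $x$ is again of the form $4\cos^2\gamma'$ with $0<\gamma'<\pi/2$. It satisfies the conjugate of \eqref{Rrat}, which has the same rational $r_2$. Hence $\kappa(\gamma')=\kappa(\gamma)$, and $\gamma'=\gamma$ since $\kappa$ is strictly decreasing. The algebraic integer $x$ is therefore rational, and equals $1$, $2$ or $3$.

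It remains to exclude $x=4$. The polynomial $A(N;x)$ has nonnegative coefficients and degree at most $N^2$, so
\[
A(N;x)\le A(N;4)\le(4/x)^{N^2}A(N;x),\qquad 0<x<4 .
\]
Letting $\gamma\to0$ after using \eqref{BF} gives $A(N;4)^{1/N^2}\to\pi/2$. On the other hand, \eqref{Rrat} with $R(k)\sim r_0k^{e}$, $r_0\in\mathbb Q$, gives $\log A_k=\frac e2k^2\log k+O(k^2)$. So $e=0$, and then $r_0=(\pi/2)^{2M^2}$. This contradicts the transcendence of $\pi$. We have proved the first half of (III).

\medskip\noindent
\emph{For complex $x$, the $x$-enumeration of ASMs is factorized if and only if $x\in\{0,1,2,3\}$.}

\section{The boundary correlator and refined enumerations of ASMs}

\subsection{Preliminaries}

Call a family of nontrivial linear differential equations with polynomial coefficients bounded if their orders and the degrees of their coefficients are bounded independently of $N$. By comparison of Taylor coefficients, \eqref{bounded} is equivalent to the existence of bounded equations for the functions $H_N(z)$.

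Boundedness is preserved by the fractional linear substitution \eqref{moebius}. It is also preserved by multiplication by $G_N^{\pm1}$, since $G_N'/G_N$ is a rational function of degree at most four. By \eqref{FH}, the correlator therefore obeys bounded recurrence relations if and only if the functions $F_n(\xi)$ obey bounded differential equations.

\subsection{The lines $\Delta=\cos(\pi j/m)$}

Assume \eqref{line}, and let $n=N-1\ge1$. The recursion of Section 4.2 supplies the rational functions
\begin{equation}\label{S}
S_{i,l}(y)=\frac1{h_{n-1}}\sum_{k=1}^{m-1}\frac{w_kP_i(k)P_l(k-m)}{y-k},\qquad i,l\in\{n-1,n\}.
\end{equation}
We abbreviate $S=S_{n,n}$. This function is not identically zero, by \eqref{E0} if $s\ne1$ and by \eqref{E1} if $s=1$.

For $l<n$, apply \eqref{pearson} to $P_l(y)P_n(y-m)$ and to $P_l(y-m)P_n(y)$. In each case one term on the left vanishes by orthogonality, so
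\begin{align*}
\cL\big(P_l(y)P_n(y-m)\big)&=\sum_{k=1}^{m-1}w_kP_l(k)P_n(k-m),\\
s\,\cL\big(P_l(y)P_n(y+m)\big)&=-\sum_{k=1}^{m-1}w_kP_l(k-m)P_n(k).
\end{align*}
These relations give the expansions of $P_n(y\mp m)-P_n(y)$ in $P_0,\dots,P_{n-1}$. Summing them with the Christoffel--Darboux formula
\[
\sum_{l=0}^{n-1}\frac{P_l(y)P_l(y')}{h_l}=\frac{P_n(y)P_{n-1}(y')-P_{n-1}(y)P_n(y')}{h_{n-1}(y-y')},
\]
we get
\begin{align*}
P_n(y-m)&=\big[1+S_{n-1,n}(y)\big]P_n(y)-S(y)P_{n-1}(y),\\
sP_n(y+m)&=\big[s-S_{n,n-1}(y+m)\big]P_n(y)+S(y+m)P_{n-1}(y).
\end{align*}
We eliminate $P_{n-1}$ and multiply by $\Omega(y)=\prod_{k=1}^{m-1}(y^2-k^2)$. The outcome is that $P=P_n$ solves
\begin{equation}\label{diff}
sB_+(y)P(y+m)-B_0(y)P(y)+B_-(y)P(y-m)=0,
\end{equation}
where
\begin{equation}\label{B}
\begin{gathered}
B_+(y)=\Omega(y)S(y),\qquad B_-(y)=\Omega(y)S(y+m),\\
B_0(y)=B_+(y)\big[s-S_{n,n-1}(y+m)\big]+B_-(y)\big[1+S_{n-1,n}(y)\big].
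\end{gathered}
\end{equation}
The function $B_+$ vanishes at $-1,\dots,1-m$, and $B_-$ at $1,\dots,m-1$. All three functions are thus polynomials, of degree at most $2m-3$.

Equation \eqref{diff} implies
\begin{equation}\label{ODE}
\big[B_+(\theta)\,\xi^{-m}-B_0(\theta)+sB_-(\theta)\,\xi^{m}\big]F=0
\end{equation}
for $F=F_n$. Indeed, the two-sided sequence $f_k=w_kP_n(k)$ satisfies
\[
B_+(k)f_{k+m}-B_0(k)f_k+sB_-(k)f_{k-m}=0,\qquad k\in\mathbb Z,
\]
because $w_{k+m}=sw_k$. The relation survives when $f_k$ is replaced by zero for $k<0$. To see this it is enough to note that $B_+(k)f_{k+m}=0$ for $-m\le k<0$ and $B_-(k)f_{k-m}=0$ for $0\le k<m$, by the zeros just listed and $f_0=f_{-m}=0$.

We next show that \eqref{ODE} determines the correlator. First, \eqref{diff} has only one polynomial solution up to a factor. Given two solutions $P$ and $\tilde P$, put
\[
J(y)=\frac{P(y+m)\tilde P(y)-P(y)\tilde P(y+m)}{S(y+m)} .
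\]
Then $sJ(y)=J(y-m)$, so the rational function $J$ is constant. Its numerator is a polynomial and its denominator tends to zero at infinity, so $J=0$. Hence $\tilde P/P$ is periodic, and so constant.

Now let $F=G_N(z)\tilde H(z)$ solve \eqref{ODE}, with $\tilde H$ a polynomial of degree at most $n$. As a function of $\xi$, it is $\xi(\xi-1)^n$ times a polynomial of degree at most $n$, divided by $[(1-u\xi)(1-v\xi)]^{n+1}$. By partial fractions,
\[
F=P(\theta)\frac1{1-u\xi}-\tilde P(\theta)\frac1{1-v\xi}
\]
for some polynomials $P,\tilde P$. Its Taylor coefficients are $u^kP(k)-v^k\tilde P(k)$. Since $u\ne v$, equation \eqref{ODE} forces each of $P$ and $\tilde P$ to solve \eqref{diff}. So $F$ differs from a multiple of $F_n$ by a multiple of $P_n(\theta)(1-v\xi)^{-1}$. This difference has a numerator of degree at most $n$ which is divisible by $\xi(\xi-1)^n$, so it is zero. This completes the proof of (I).

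\medskip\noindent
\emph{On the line \eqref{line}, $H_N(z)$ is the only polynomial of degree less than $N$, equal to $1$ at $z=1$, for which $G_N(z)H_N(z)$ satisfies \eqref{ODE}. Here $\xi$ and $\theta$ are given by \eqref{moebius}, and the coefficients by \eqref{S} and \eqref{B}. Together with \eqref{Arec} and \eqref{grec}, this determines $A(N,r;x)$ for every $x=4\sin^2(\pi j/2m)$.}
\medskip

For $m=2$ the equation is of first order, as found in \cite{CP} on the free fermion line. For $x=3$, inserting the values of $X_n$ and $Y_n$ gives, up to a common factor,
\begin{equation}
B_\pm(y)=(2y\mp3)(y\pm1)(y\pm2),\qquad
B_0(y)=-6\big[(2n+1)y^2-3n-2-\lceil3n/2\rceil\big].
\end{equation}
The refined $3$-enumeration of \cite{CP-3,CP} is the polynomial solution in this particular case.

\subsection{The other values of $\Delta$}

Let $\Delta\ne\pm1$ be not of the form \eqref{line}, so that $\rho=q^2$ is not a root of unity. Suppose that the correlator obeys bounded recurrence relations. By Section 5.1 the same holds for the Taylor coefficients $w_kP_n(k)$ of $F_n$. In such a relation the terms containing $u^k$ and those containing $v^k$ vanish separately. So there is a $K\ge1$ such that, for every $n$,
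\begin{equation}\label{Prec}
\sum_{i=0}^Kc_i(y)P_n(y+i)=0
\end{equation}
with polynomials $c_i$ of degree at most $K$, not all zero.

We first choose a reduction. The complex number $\mu_k$ vanishes for at most one $k$. On the large integers $k$, the $(K+1)^2$ sequences
\begin{equation}\label{seqs}
k\mapsto k^l/\mu_{k+i},\qquad 0\le i,l\le K,
\end{equation}
are linearly independent. Indeed, a relation among them has the form $\sum_i\tilde c_i(k)/(\rho^iT-\tau)=0$ with $T=\rho^k$ and polynomials $\tilde c_i$. No nonzero polynomial in $k$ and $\rho^k$ vanishes for all large $k$, so the relation holds identically in $k$ and $T$. The poles $T=\tau\rho^{-i}$ are distinct, whence all $\tilde c_i=0$.

The sequences \eqref{seqs} thus have a nonzero minor of order $(K+1)^2$, formed at finitely many positive integers $k$. We enlarge $\cO$ so that this minor, the $\mu_k$ occurring in it, the integer $K+1$, and the numbers $\rho^i-1$ with $1\le i\le K$ are units. We also adjoin a primitive $(K+1)$-th root of unity and a $(K+1)$-th root of $\rho$. Take a reduction of $\cO$ with $p$ larger than all the indices occurring in the minor. Then $d>K$. Moreover $K+1$ divides $p-1$ and $\rho$ reduces to a $(K+1)$-th power, so $\nu>K$. Below, $P_n$ and the family $(c_i)$ are rescaled so as to have nonzero reductions.

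Suppose that $\cZ$ is empty, and take $n=p-1$. By orthogonality and \eqref{modp},
\[
\sum_{k=0}^{p-1}\mu_kP_n(k)\,k^l\equiv0,\qquad 0\le l\le p-2 .
\]
This system for the $p$ quantities $\mu_kP_n(k)$ has rank $p-1$ and is solved by constants. So $P_n(k)\equiv C/\mu_k$. Here $C\not\equiv0$, since a nonzero polynomial of degree less than $p$ cannot vanish on all of $\mathbb F_p$. Then \eqref{Prec} is a nontrivial relation among the columns of our minor modulo $p$, although the minor is a unit.

Suppose that $\cZ$ is not empty, and take $n=p-\nu$. The polynomial $P_n$ is orthogonal to all polynomials of degree less than $n$, and the measure is supported on $n$ points. Its reduction therefore vanishes at these points. Having degree at most $n$, it vanishes at no point of $\cZ$. Put $y=k-i$ in \eqref{Prec}, with $k\in\cZ$ and $0\le i\le K$. Since $d>K$, only one term survives, and $c_i(k-i)\equiv0$. Each $c_i$ thus has $\nu>K$ roots modulo $p$ and reduces to zero. This is again a contradiction.

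The values $\Delta=\pm1$ are excluded in Appendix~B. As the equations \eqref{ODE} are bounded, we arrive at (II).

\medskip\noindent
\emph{Let $a,b,c$ be nonzero complex weights with $Z_N\ne0$ for all $N$. The boundary correlator obeys bounded recurrence relations if and only if $\Delta=\cos(\pi j/m)$ for some integers $0<j<m$.}

\subsection{Hypergeometric sums for the refined enumeration}

We return to ASMs, assume that no $A(N;x)$ vanishes, and put
\[
R_N=\frac{A(N+1;x)A(N-1;x)}{A(N;x)^2},\qquad
\Sigma_N=\sum_{r=1}^N\Big(r-\frac{N+1}2\Big)^2H_N^{(r)}.
\]
These quantities are linearly related. For $x\ne0,4$, equation \eqref{AD} gives $h_l/h_{l-1}=-l^2R_l/(4-x)$. From \eqref{three} with $\beta_l=0$ we have $\cL(y^{n+1}P_n)=0$ and $\cL(y^{n+2}P_n)=h_n\sum_{l=1}^{n+1}h_l/h_{l-1}$. Hence, with $n=N-1$,
\[
\frac{n!\,F_n(\rme^{2\rmi\eps})}{(2\rmi\eps)^nh_n}
=1+\frac{4\eps^2}{(4-x)N(N+1)}\sum_{l=1}^Nl^2R_l+O(\eps^4).
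\]
In \eqref{partial} we now have $a'/a=\cos\eps-\tan\eta\sin\eps$ and $b'/b=\cos\eps+\tan\eta\sin\eps$, with $\tan^2\eta=x/(4-x)$. Comparison of the terms of order $\eps^2$ yields
\begin{equation}\label{var}
\frac4{N(N+1)}\sum_{l=1}^Nl^2R_l=2x\,\Sigma_N+2(N+1)-\frac{(4-x)(N-1)}6 .
\end{equation}
Being an identity between rational functions of $x$, this also holds for $x=0$ and $x=4$.

Suppose that the normalized refined enumeration is holonomic. D-finite series are closed under differentiation, products and diagonals \cite{L-89}. It follows that $\Sigma_N$ and
\[
t_N=H_N^{(1)}=A(N-1;x)/A(N;x)
\]
are P-recursive, that is, they satisfy linear recurrences with coefficients polynomial in $N$. By \eqref{var}, so is $R_N$.

We need two results of van der Put and Singer \cite[Chapter 4]{PS-97}, in which sequences that agree for large $N$ are identified. For the first see also \cite[Section 2]{W-15}.
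\begin{itemize}
\item[(a)] Finitely many P-recursive sequences lie in a common Picard--Vessiot ring. This is a finitely generated $\mathbb C(N)$-algebra of P-recursive sequences, on which the shift $\sigma$ is an automorphism, and which has no $\sigma$-invariant ideals other than $0$ and itself.
\item[(b)] If $t_N$ and $1/t_N$ are both P-recursive, then for some $M$ the ratio $t_{N+M}/t_N$ is a rational function of $N$ on each residue class modulo $M$.
\end{itemize}
Take a ring as in (a) containing $t_N$ and $R_N$, and let $I$ be the ideal generated by $t_N$. The identity $t_N=R_Nt_{N+1}$ shows that $I\subset\sigma I\subset\sigma^2I\subset\cdots$. The ring is Noetherian and $\sigma$ is an automorphism, so $\sigma I=I$. Hence $I$ is the whole ring, and $1/t_N$ is P-recursive. By (b),
\[
\frac{A(N+M;x)A(N-M;x)}{A(N;x)^2}=\prod_{i=1}^M\frac{t_{N-M+i}}{t_{N+i}}
\]
is rational on each residue class. So the $x$-enumeration is factorized, and Section~4 gives the second half of (III).

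\medskip\noindent
\emph{For complex $x$, the array $A(N,r;x)/A(N;x)$ is holonomic if and only if $x\in\{0,1,2,3\}$. For no other $x$ is it a finite sum of proper hypergeometric terms over any fixed number of indices.}

\section{Conclusion}

The three cases solved in \cite{CP} share two properties which turn out to be distinct. A recurrence relation of fixed size for the correlator does not require classical polynomials. It exists on all the lines $\Delta=\cos(\pi j/m)$ and only there, with coefficients supplied by a nonlinear recursion in $N$. A product formula for $A(N;x)$, or a hypergeometric sum for the correlator, is much rarer: apart from the trivial value $x=0$, it exists only for $x=1,2,3$. This confirms the expectation of Colomo and Pronko and, for ASMs, answers their question on $q$-numbers in the negative.

Two problems are not settled here. The classification of factorized cases has been carried out only for $a=b$. Also, it concerns formulae, and does not by itself show that the integers $A(N;x)$ with $x=4,5,\dots$ have large prime factors.

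\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

Let $q\neq0$ be algebraic and not a root of unity, and let $\ell$ be a positive integer. We construct a set of primes $p$ of positive lower density, each with a reduction in which $q$ has odd order $d$ and $\ell$ divides $(p-1)/d$. Section 4.3 uses $\ell=Ml_0$. The construction is of the kind introduced by Hasse \cite{H-66}, and its first step is the usual proof of Schinzel's theorem on abelian radicals \cite{Sch-77}.

Let $\ell'$ be the odd part of $\ell$, and let $\zeta_k$ denote a primitive $k$-th root of unity. Put $\KK_0=\mathbb Q(q^{1/\ell'},\zeta_{4\ell'})$ and $\KK_\infty=\bigcup_e\KK_0(\zeta_{2^e})$. Let $g\ge2$ be maximal with $\zeta_{2^g}\in\KK_0$. The Galois group of $\KK_\infty/\KK_0$ is $1+2^g\mathbb Z_2$. It contains the element $\sigma$ which raises each $\zeta_{2^e}$ to the power $1+2^g$.

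Suppose that $q=\alpha^{2^t}$ with $\alpha\in\KK_\infty$. Any element of the Galois group multiplies $\alpha$ by a $2^t$-th root of unity $\zeta$. As it commutes with $\sigma$, it multiplies $\sigma(\alpha)$ by $\zeta^{1+2^g}$. Hence $\alpha^{1+2^g}/\sigma(\alpha)$ lies in $\KK_0$, and its $2^t$-th power is $q^{2^g}$. By Northcott's theorem, an element of $\KK_0^\times$ of infinite order cannot be a $2^t$-th power in $\KK_0$ for arbitrarily large $t$. So we may take $t$ maximal. Then $\alpha$ is not a square in $\KK_\infty$. Since $\rmi\in\KK_\infty$, the polynomial $T^{2^{e-t}}-\alpha$ is irreducible over $\KK_\infty$ for every $e\ge t$.

Choose $e\ge\max(g,t)$ so that $\alpha\in\KK_0(\zeta_{2^e})$ and $\ell$ divides $2^e\ell'$. Let $\KK$ be obtained from $\KK_0(\zeta_{2^e})$ by adjoining a root of this polynomial. By irreducibility, $\KK\cap\KK_\infty=\KK_0(\zeta_{2^e})$, so $\zeta_{2^{e+1}}\notin\KK$. By Chebotarev's theorem, half of the degree one prime ideals of $\KK$ are inert in the quadratic extension $\KK(\zeta_{2^{e+1}})$. The rational primes $p$ below them have positive lower density.

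For all but finitely many of these primes, $(p-1)/(2^e\ell')$ is an odd integer. In $\KK$ the number $q$ is both a $2^e$-th and an $\ell'$-th power, hence a $2^e\ell'$-th power. Its order $d$ therefore divides $(p-1)/(2^e\ell')$. So $d$ is odd and $\ell$ divides $(p-1)/d$.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

Here we show that there are no bounded recurrence relations for $\Delta=\pm1$. Every configuration has an even number of vertices of weight $b$, and the number of those of weight $c$ has the parity of $N$. The signs of $b$ and $c$ thus do not affect the correlator, and we may assume $c=a-b$. This is the limit of Section 2 in which $\lambda$, $\eta$ and $\eps$ are scaled to zero. The definitions become
\[
\varphi=\frac1{(a+\eps)(b+\eps)},\qquad \cL(f)=f(\partial_\eps)\varphi\big|_{\eps=0},\qquad F_n=P_n(\partial_\eps)\varphi ,
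\]
and \eqref{partial} holds with $a'=a+\eps$, $b'=b+\eps$, and $\eps$ in place of $2\rmi\sin\eps$.

As in Section 5.1, bounded recurrence relations would give bounded differential equations for $F_n(\eps)$. These also annihilate the principal part of $F_n$ at $\eps=-a$, modulo functions regular there. The map $f\mapsto f(\partial_\eps)(a+\eps)^{-1}$ identifies polynomials with principal parts. Under it $\partial_\eps$ acts as $y$, and multiplication by $a+\eps$ acts as $-\partial_y$. So there would be a $K$ such that, for every $n$,
\begin{equation}\label{Pode}
\sum_{i,l=0}^Kc_{il}\,y^l\,\partial_y^iP_n(y)=0
\end{equation}
with constants $c_{il}$ not all zero.

Consider the entire function
\begin{equation}
E(y)=\frac{a^{-1}\rme^{ay}-b^{-1}\rme^{by}}{a-b},\qquad E(0)=-\frac1{ab}.
\end{equation}
Its reciprocal has infinitely many poles, so it satisfies no linear differential equation with polynomial coefficients. The Taylor coefficients of the functions $y^l\partial_y^i(1/E)$, $0\le i,l\le K$, therefore have a nonzero minor of order $(K+1)^2$. Take a reduction with large $p$ of a ring which contains its entries, and in which this minor, $a$, $b$ and $a-b$ are units.

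The moments
\[
\cL(y^k)=(-1)^kk!\,\frac{b^{-k-1}-a^{-k-1}}{a-b}
\]
reduce to zero for $k\ge p$. For $k=p-1-l$ with $0\le l<p$, Wilson's theorem gives $(-1)^kk!\equiv-1/l!$, so $\cL(y^k)$ reduces to the coefficient of $y^l$ in $E$. Thus $\cL(f)$ reduces to the coefficient of $y^{p-1}$ in $fE$.

Take $n=p-1$, and rescale $P_n$ and $(c_{il})$ so that they have nonzero reductions. By orthogonality, the coefficients of $y,\dots,y^{p-1}$ in $P_nE$ reduce to zero. Hence $P_n\equiv C/E$ up to terms of order $y^p$, with $C\not\equiv0$. For large $p$, equation \eqref{Pode} is then a nontrivial relation among the columns of the minor modulo $p$. This is impossible, since the minor is a unit.

\end{document}
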